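\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Gg}{\Gamma_{\mathrm{gain}}}
\newcommand{\Gl}{\Gamma_{\mathrm{loss}}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\tp}{\tilde p}

\begin{document}

\title[Sharp regularity for the cutoff Boltzmann equation]{Sharp regularity for the cutoff Boltzmann equation in velocity-weighted Chemin-Lerner type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Boltzmann equation with angular cutoff near a global Maxwellian in $\R^d$, $d\ge2$, for all potentials $-d<\gamma\le1$. Duan and Sakamoto constructed global solutions in $\tilde L^\infty_\beta(B^s_{2,1})$ for $s\ge d/2$ and asked what happens for smaller $s$. We show that the threshold in this space is $s_c=d/2-\min\{1/2,d+\gamma\}$. Small data give global solutions for $s\ge s_c$, except that the endpoint is excluded when $\gamma=1/2-d$. No extra integrability or velocity weight is needed. For $0<s<s_c$, smooth nonnegative data exhibit norm inflation. More generally, we decide well-posedness in $\tilde L^p_\beta(B^s_{2,r})$ for all $2\le p\le\infty$, $\gamma>-d/p'$, $s>-d/2$ and $1\le r\le\infty$, endpoints included. For hard spheres in $\R^3$ this settles the case $s=1$ left by recent work of Chen, Shen and Zhang: the problem is well-posed in $\tilde L^2_v(B^1_{2,1})$ and ill-posed in $L^2_vH^1_x$. We also obtain the heat-equation decay rates at the critical regularity.
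\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting of problem}
Let $d\ge2$. We study the Cauchy problem
\[
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,\qquad x,v\in\R^d,
\]
where
\[
Q(F,G)=\int_{\R^d}\int_{\mathbb S^{d-1}}B\,(F'_*G'-F_*G)\,d\omega dv_*,\qquad B=|u|^\gamma b_0(\cos\theta).
\]
Here $u=v-v_*$, $\cos\theta=\omega\cdot u/|u|$, $v'=v-(u\cdot\omega)\omega$ and $v_*'=v_*+(u\cdot\omega)\omega$. Primes and stars on a function indicate the velocity at which it is evaluated. (For $d=1$ one has $Q(F,F)=0$.) Our assumptions on the kernel are
\[
-d<\gamma\le1,\qquad b_0\ge0,\qquad 0<\|b_0\|:=\int_{\mathbb S^{d-1}}b_0(\cos\theta)\,d\omega<\infty .
\]
Since $\omega$ and $-\omega$ give the same collision, we may take $b_0$ even.

Put $M=(2\pi)^{-d/2}e^{-|v|^2/2}$, $F=M+M^{1/2}f$ and $\cT=\partial_t+v\cdot\nabla_x$. The problem becomes
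\begin{equation}\label{BE}
\cT f+Lf=\Gamma(f,f),\qquad f|_{t=0}=f_0 ,
\end{equation}
with $\Gamma=\Gg-\Gl$ and
\[
\Gg(f,g)=\iint BM_*^{1/2}f_*'g',\qquad \Gl(f,g)=\nu[f]\,g,\qquad \nu[f]=\iint BM_*^{1/2}f_* .
\]
Unlabelled double integrals are taken in $dv_*d\omega$. The linear part is
\[
Lf=-\Gamma(M^{1/2},f)-\Gamma(f,M^{1/2})=\nu f-Kf,\qquad \nu=\nu[M^{1/2}]\sim\la v\ra^\gamma .
\]
A mild solution of \eqref{BE} is a function satisfying, almost everywhere,
\[
f(t,x,v)=e^{-\nu t}f_0(x-tv,v)+\int_0^te^{-\nu(t-t')}\big(Kf+\Gamma(f,f)\big)(t',x-(t-t')v,v)\,dt' .
\]

\subsection{Main results}
Fix an exponent $p$, with conjugate $p'$, and a weight $m$ such that
\begin{equation}\label{hyp}
\begin{gathered}
2\le p\le\infty,\qquad \sigma:=\gamma+d/p'>0,\\
m(v)=\la v\ra^\beta e^{c|v|^2},\qquad \beta\ge0,\qquad 0\le c\le 1/16 .
\end{gathered}
\end{equation}
For $p=\infty$ this places no restriction on $\gamma$. With $\Delta_j$, $j\ge-1$, the Littlewood-Paley blocks in $x$, let $X^s_r=\tilde L^p_m(B^s_{2,r})$ be the space with norm
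\[
\|f\|_{X^s_r}=\big\|\big(2^{js}\|m\Delta_jf\|_{L^p_vL^2_x}\big)_{j\ge-1}\big\|_{\ell^r},\qquad s\in\R,\quad 1\le r\le\infty .
\]
The critical index and the critical space $X_c$ are defined by
\[
s_c=\frac d2-\min\Big\{\frac12,\sigma\Big\},\qquad \|f\|_{X_c}=\sum_{j\ge-1}w_j\|m\Delta_jf\|_{L^p_vL^2_x},
\]
where $w_j=2^{js_c}$ if $\sigma\ne1/2$, and $w_j=(j+2)^{1/p'}2^{js_c}$ if $\sigma=1/2$. We call $(s,r)$ \emph{admissible} if
\[
s>s_c,\qquad\text{or}\qquad s=s_c,\ \ r=1,\ \ \sigma\ne1/2 .
\]
In that case $X^s_r\subset X_c$. The solution norm $\tn{f}_X$ is defined in Section \ref{S2}; it controls $\sup_{t\ge0}\|f(t)\|_X$.

Our first result covers hard and soft potentials together.

\begin{thm}\label{T1}
Assume \eqref{hyp}, and let $X$ be $X_c$ or any $X^s_r$ with $s>0$. There are $\varepsilon,C>0$ with the following property. If $f_0\in X$ and $\|f_0\|_{X_c}\le\varepsilon$, then \eqref{BE} has a global mild solution, unique in the class $\tn f_{X_c}\le C\varepsilon$, and
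\[
\tn f_X\le C\|f_0\|_X .
\]
If $F_0\ge0$, then $F\ge0$. If $X=X_c$ or $(s,r)$ is admissible, then the solutions $f,g$ with data $\|f_0\|_X,\|g_0\|_X\le\varepsilon$ satisfy $\tn{f-g}_X\le C\|f_0-g_0\|_X$.
\end{thm}

Additional assumptions are needed only for a rate of decay. Set $\gamma_-=\max\{-\gamma,0\}$.

\begin{thm}\label{T2}
Assume \eqref{hyp}, and let $X$ be $X_c$ or $X^s_r$ with $(s,r)$ admissible. Let $q\in[1,2]$, $\alpha=\frac d2(\frac1q-\frac12)$ and $k\ge0$. There are $\varepsilon,C>0$ such that, if
\[
\mathcal D_0:=\|\la v\ra^{\alpha\gamma_-}f_0\|_X+\|\la v\ra^{-k}f_0\|_{L^1_vL^q_x}\le\varepsilon,
\]
then $\|f(t)\|_X\le C\mathcal D_0(1+t)^{-\alpha}$ for all $t\ge0$.
\end{thm}

The admissible range is optimal. A mild solution on $[0,T]$, $T\le1$, is called \emph{regular} if $|f|\le Ce^{-c_1|v|^2}$ for some $C,c_1>0$. Regular solutions are unique; see the Appendix.

\begin{thm}\label{T3}
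Assume \eqref{hyp}, let $X=X^s_r$, and let $0<\varepsilon<1$.
\begin{enumerate}
\item Suppose $s>-d/2$ and $(s,r)$ is not admissible. Then there are $T\in(0,\varepsilon)$ and regular solutions $f^n,g^n$ on $[0,T]$, whose data are nonnegative, belong to $C^\infty_c(\R^{2d})$ and have $X$-norm at most $\varepsilon$, such that
\[
\|f^n_0-g^n_0\|_X\to0,\qquad \inf_n\|f^n(T)-g^n(T)\|_X>0 .
\]
\item Suppose $0<s<s_c$. Then there are $T\in(0,\varepsilon)$ and a regular solution $f$ on $[0,T]$ with $0\le f_0\in C_c^\infty(\R^{2d})$ and
\[
\|f_0\|_X\le\varepsilon,\qquad \|f(T)\|_X\ge1/\varepsilon .
\]
\end{enumerate}
\end{thm}

\subsection{Remarks on the results}
First, the space $\tilde L^\infty_\beta(B^s_{2,1})$ of Duan and Sakamoto \cite{DS} is the case $p=\infty$, $c=0$, $r=1$. They treat $s\ge d/2$, and they raise the question of blow-up for $s<d/2$ in \cite[Section 1.3]{DS}. For $d=3$, Theorems \ref{T1} and \ref{T3} give the following exact ranges of well-posedness:
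\[
s\ge1\ \ (\gamma>-\tfrac52),\qquad s>1\ \ (\gamma=-\tfrac52),\qquad s\ge-\tfrac32-\gamma\ \ (-3<\gamma<-\tfrac52).
\]
We always have $s_c<d/2$, so the solutions may be unbounded in $x$.

Second, for soft potentials \cite[Theorem 1.2]{DS} requires $d\ge3$, a large $\beta$, an extra weight $\la v\ra^{d|\gamma|/4}$ on the data, and smallness in a weighted $L^2_vL^1_x$ norm. Theorem \ref{T1} needs none of these. For $d\ge2$, Theorem \ref{T2} contains the decay estimates of both main theorems of \cite{DS}, and it extends the soft potential one from $q=1$ to all $q\in[1,2]$.

Third, for $p=r=2$ and $m=1$ we have $X^s_r=L^2_vH^s_x$. The closest earlier work is that of Chen, Shen and Zhang \cite{CSZ2}, on hard spheres in $\R^3$. They prove global stability in this space for $s>1$, and failure of uniform continuity for $0\le s<1$. In their setting we add well-posedness in $\tilde L^2_v(B^1_{2,1})$, ill-posedness in $L^2_vH^1_x$, and norm inflation for $0<s<1$. We also treat the other kernels, dimensions and exponents $p$. For very soft potentials the threshold is no longer $(d-1)/2$.

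Fourth, the two branches of $s_c$ have a simple origin. A particle meets particles of relative velocity $u$ along a line. The $L^2_t$ norm of a frequency-$2^j$ function along that line costs the factor
\begin{equation}\label{zeta}
\zeta_j(u)=2^{jd/2}(1+2^j|u|)^{-1/2},
\end{equation}
and $w_j$ is the size of $|u|^\gamma\zeta_j(u)$ in $L^{p'}(|u|\le1)$. The main contribution comes from $|u|\sim1$ if $\sigma>1/2$, from $|u|\sim2^{-j}$ if $\sigma<1/2$, and from all scales in between if $\sigma=1/2$.

Fifth, we do not treat $s\le-d/2$, nor the range $\gamma\le-d/p'$, which is empty for $p=\infty$. At the non-admissible endpoints we prove failure of uniform continuity only. Theorem \ref{T3}(2) rules out an a priori bound; it does not assert that a single solution blows up.

\subsection{Known results}
Global solutions near a Maxwellian were obtained by spectral methods in \cite{U,UA} and by energy methods in \cite{G03,G04}. The space $B^{3/2}_{2,1}$ was introduced for this problem in \cite{DLX}; see \cite{LSX} for homogeneous spaces. Bounded solutions without spatial regularity are constructed in \cite{G10,DHWY}. For decay with soft potentials we refer to \cite{St,LWYZ} and the works discussed there.

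The study of unbounded data through space-time bilinear estimates began with \cite{CDP}. Chen and Holmer \cite{CH} found the threshold $s=1$ for a constant kernel, and their result was extended in \cite{CSZ1,CGSZ}. Related bilinear estimates near vacuum, in Besov spaces, appear in \cite{HLPZ,Ni}.

We use several ideas from this literature. The combination of an $L^2_t$ bilinear estimate with the dissipation of $L$ is due to \cite{CSZ2}. The ill-posedness mechanism, in which a family of tubes damps a bump concentrated in velocity through the loss term, comes from \cite{CH,CGSZ,CSZ2}. Suprema along characteristics are classical near vacuum \cite{IS}. The splitting of $K$ is a variant of the one in \cite{G03}. We also use a compensating functional as in \cite{Ka} and the Fourier splitting method \cite{Sch}.

Three further ingredients give the sharp results. We estimate a maximal function separately for each velocity, which reaches the endpoint for every $p$ and $\gamma$. We superpose tubes of many scales to treat the non-admissible endpoints. Finally, we make the damping oscillate in $x$, which produces growth of the norm from nonnegative data.

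\subsection{Organization and notation of the paper}
Section \ref{S2} introduces the norms and the estimates on $L$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The Appendix contains the $L^2$ estimate, the proof of nonnegativity and a local theory.

We write $A\lesssim B$ for $A\le CB$, and $\la v\ra=(1+|v|^2)^{1/2}$. In a mixed norm the rightmost variable is integrated first. The spectrum of a function is the support of its Fourier transform in $x$. The $L^2_v$-orthogonal projection onto $\operatorname{span}\{1,v_i,|v|^2\}M^{1/2}$ is $P$, and $f^\perp=f-Pf$. Recall that $P\Gamma(f,f)=0$.

\section{Preliminaries}\label{S2}

We use the blocks of \cite{BCD}. Thus $\Delta_{-1}f$ has spectrum in $|\xi|\le4/3$, and $\Delta_jf$, $j\ge0$, has spectrum in $\frac342^j\le|\xi|\le\frac832^j$. If $N\ge1$ and $\|m\nabla_x^ia\|_{L^p_vL^2_x}\le AN^i$ for $i=0$ and $i=d$, then
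\begin{equation}\label{bern}
\|m\Delta_ja\|_{L^p_vL^2_x}\lesssim A\min\{1,(2^{-j}N)^d\},\qquad \|a\|_{X^s_r}\lesssim AN^s\quad(0<s<d).
\end{equation}

On a time interval $[0,T]$, $T\le\infty$, define
\begin{gather*}
[g]_v=\Big\|\sup_t|g(t,y+tv,v)|\Big\|_{L^2_y}+\nu(v)^{1/2}\|g(\cdot,\cdot,v)\|_{L^2_{t,x}},\\
\|g\|_E=\big\|[g]_v\big\|_{L^p_v},\qquad \|h\|_Y=\|\nu^{-1/2}h\|_{L^p_vL^2_{t,x}},\\
\|g\|_{\fl}=\|g\|_{L^\infty_tL^2_{x,v}}+\|\nabla_xg\|_{L^2_{t,x,v}},\qquad \|g\|_*=\|M^{1/4}g\|_{L^1_vL^2_{t,x}} .
\end{gather*}

To treat existence and decay together, we allow a time weight $\vartheta$. Either $\vartheta=1$, or $T<\infty$ and
\begin{equation}\label{theta}
\vartheta(t,v)=\frac{(\kappa t+\la v\ra^{\gamma_-})^{\alpha+1}}{\kappa T+\la v\ra^{\gamma_-}},\qquad 0\le t\le T,
\end{equation}
with $\kappa>0$ small. Only the case $\vartheta=1$ is needed for Theorem \ref{T1}. Put $\tau(t)=\vartheta(t,0)$ and $\mm=m\vartheta$. As a function of $\la v\ra^{\gamma_-}$, the weight \eqref{theta} has logarithmic derivative between $0$ and $(\alpha+1)\la v\ra^{-\gamma_-}$. Also $\la v\ra^2/\la z\ra^2\le1+\big||v|^2-|z|^2\big|$ for all $v,z$. Hence, uniformly in $T$ and in small $\kappa$,
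\begin{gather}
\tau\le\vartheta\le\tau\la v\ra^{(\alpha+1)\gamma_-},\qquad 0\le\partial_t\vartheta\le\tfrac12\nu\vartheta,\label{W1}\\
\mm(t,v)\lesssim\mm(t,z)\,e^{||v|^2-|z|^2|/8},\label{W2}\\
\mm(t,v)\lesssim\mm(t,z)m(z_*)+m(z)\mm(t,z_*)\quad\text{if }|v|^2\le|z|^2+|z_*|^2 .\label{W3}
\end{gather}
Inequality \eqref{W2} holds for every real $\beta$.

The block norms of a solution are
\[
\|f\|_{j,\vartheta}=\|\mm\Delta_jf\|_E\quad(j\ge0),\qquad
\|f\|_{-1,\vartheta}=\|\mm\Delta_{-1}f^\perp\|_E+\|\tau\Delta_{-1}Pf\|_{\fl}.
\]
They control $\|\mm\Delta_jf\|_{L^p_vL^\infty_tL^2_x}$. We obtain $\tn f_{X,\vartheta}$ from the norm of $X$ by replacing $\|m\Delta_jf\|_{L^p_vL^2_x}$ with $\|f\|_{j,\vartheta}$. Replacing it with $\|\mm\Delta_jh\|_Y$ instead defines $\|h\|_{Y_X,\vartheta}$. The index $\vartheta$ is dropped when $\vartheta=1$, and then $T=\infty$ unless stated otherwise.

\begin{lem}\label{L:cov}
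\textup{(i)} For measurable $b,\phi\ge0$ and every $v$,
\[
\iint b(\cos\theta)\phi(v')=\int\frac{b\,d\omega}{|\cos\theta|^d}\int\phi,\qquad
\iint b(\cos\theta)\phi(v_*')=\int\frac{b\,d\omega}{|\sin\theta|^d}\int\phi .
\]
\textup{(ii)} For $1\le p\le\infty$ and nonnegative $\mathsf k(v,v_*)$, $\phi_1$, $\phi_2$,
\[
\Big\|\iint \mathsf k\,b_0\big(\phi_1(v_*')\phi_2(v')+\phi_1(v_*)\phi_2(v)\big)\Big\|_{L^p_v}\le2\|b_0\|\sup_v\|\mathsf k(v,\cdot)\|_{L^{p'}}\|\phi_1\|_{L^p}\|\phi_2\|_{L^p}.
\]
\end{lem}

\begin{proof}
The left sides in (i) do not change when $\phi$ is rotated about $v$, so we may assume that $\phi$ is radial about $v$. The identities then follow from $|v'-v|=|u||\cos\theta|$ and $|v_*'-v|=|u||\sin\theta|$. For (ii), use H\"older's inequality for the measure $b_0\,dv_*d\omega$, and then the change of variables $(v,v_*)\mapsto(v',v_*')$, which preserves $b_0\,dvdv_*d\omega$.
\end{proof}

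We shall apply (ii) together with the elementary bound
\begin{equation}\label{conv}
\big\||u|^\gamma\la v_*\ra^nM_*^{1/2}\big\|_{L^{p'}(dv_*)}\lesssim\la v\ra^\gamma\qquad(\gamma+d/p'>0,\ n\ge0).
\end{equation}

Next, write $K=K_1+K_2-K_3$, where $K_ig=\iint BM_*^{1/2}M(z_*)^{1/2}g(z)$ and $(z,z_*)$ is $(v',v_*')$, $(v_*',v')$ and $(v_*,v)$ respectively. Put $\cK=K_1+K_2+K_3$.

\begin{lem}\label{L:K}
Let $1\le p\le\infty$, $\beta\in\R$ and $\epsilon>0$. There are $R>0$ and a splitting $K=K^s+K^c$ with
\[
\|\mm K^sg\|_Y\le\epsilon\|\nu^{1/2}\mm g\|_{L^p_vL^2_{t,x}},\qquad |K^cg(v)|\le C_R\mathbf 1_{|v|\le R}\int_{|z|\le R}|g(z)|\,dz .
\]
The same holds for $\cK$, and for functions of $v$ alone with the weight $m$.
\end{lem}

\begin{proof}
Let $K^c$ be the part of the three integrals over
\[
\Omega_R=\{|v|,|z|\le R\ \text{ and }\ |u|,|\cos\theta|,|\sin\theta|\ge1/R\}.
\]
Its bound follows from Lemma \ref{L:cov}(i).

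In each of the three cases, $(v,v_*)\mapsto(z,z_*)$ is an involution that preserves $B\,dvdv_*d\omega$ and $\Omega_R$, and $||v|^2-|z|^2|\le|v_*|^2+|z_*|^2$. By \eqref{W2},
\[
\frac{\mm(t,v)}{\mm(t,z)}\,\frac{M_*^{1/2}M(z_*)^{1/2}}{\nu(v)^{1/2}\nu(z)^{1/2}}\lesssim\frac{G}{\max\{\nu(v),\nu(z)\}},\qquad G=e^{-(|v_*|^2+|z_*|^2)/16}.
\]
The right side is invariant under the involution. By Minkowski's inequality and Schur's test, it therefore suffices to show that $\sup_v\nu^{-1}\iint_{\Omega_R^c}BG\to0$ as $R\to\infty$.

For $|v|\le R_0\le R$, the set $\Omega_R^c$ lies in the union of $\{|u|\le1/R\}$, $\{|v_*|\ge R-2R_0\}$ and $\{\min(|\cos\theta|,|\sin\theta|)\le1/R\}$. So the convergence is uniform for bounded $v$.

It remains to see that $\nu^{-1}\iint BG\to0$ as $|v|\to\infty$. If $|v_*|$ or $|z_*|$ exceeds $|v|^{1/2}$, then $G\le e^{-(|v|+|v_*|^2)/32}$. Otherwise $|z_*-v_*|\le2|v|^{1/2}$ and $|u|\ge|v|/2$. Since $|z_*-v_*|$ equals $|u||\cos\theta|$, $|u||\sin\theta|$ or $|u|$, we get $\min(|\cos\theta|,|\sin\theta|)\le4|v|^{-1/2}$. The integral of $b_0$ over these angles tends to zero.
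\end{proof}

In particular $\nu^{-1/2}K\nu^{-1/2}$ is compact on $L^2_v$. Since $L\ge0$ and its null space is the range of $P$, we obtain the usual coercivity estimate
\begin{equation}\label{coer}
(Lg,g)_{L^2_v}\gtrsim\|\nu^{1/2}g^\perp\|_{L^2_v}^2 .
\end{equation}
The identification of the null space is classical when $b_0>0$ \cite{CIP}, and the general case reduces to that one. Indeed, let $L(M^{1/2}\phi)=0$. For almost every $v+v_*$ and $|u|$, the function $u/|u|\mapsto\phi+\phi_*$ is fixed by a zonal averaging operator on the sphere with an integrable density. By the Funk-Hecke formula it is constant, so $\phi$ is a collision invariant for all angles.

The next lemma is a standard consequence of \eqref{coer}. A proof in our generality is given in the Appendix.

\begin{lem}\label{L:L2}
Let $\varrho=|D_x|\la D_x\ra^{-1}$. Suppose that $\nu^{1/2}g\in L^2_{t,x,v}$ and $(\cT+L)g=h_0+h_1+h_2$, with $Ph_0=0$ and $Ph_1=h_1$. Then, uniformly in $T$,
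\begin{multline*}
\|g\|_{L^\infty_tL^2_{x,v}}+\|\nu^{1/2}g^\perp\|_{L^2_{t,x,v}}+\|\varrho Pg\|_{L^2_{t,x,v}}\\
\lesssim\|g(0)\|_{L^2_{x,v}}+\|\nu^{-1/2}h_0\|_{L^2_{t,x,v}}+\|\varrho^{-1}h_1\|_{L^2_{t,x,v}}+\|h_2\|_{L^1_tL^2_{x,v}} .
\end{multline*}
\end{lem}

\section{Solution in the critical space}\label{S3}

We begin with the linear problem
\begin{equation}\label{lin}
(\cT+L)f=h,\qquad f|_{t=0}=f_0 .
\end{equation}
In the next two lemmas $1\le p\le\infty$ and $\beta\in\R$ are arbitrary, $T<\infty$, and the constants do not depend on $T$ or $\kappa$.

\begin{lem}\label{L:lin1}
If $\|mf_0\|_{L^p_vL^2_x}+\|mh\|_Y<\infty$, then \eqref{lin} has exactly one mild solution with $\nu^{1/2}mf\in L^p_vL^2_{t,x}$. It does not depend on the choice of $(p,m)$, and
\begin{equation}\label{lin1}
\|\mm f\|_E\lesssim\|\mm(0)f_0\|_{L^p_vL^2_x}+\|\mm h\|_Y+\|\tau f\|_* .
\end{equation}
The last term can be omitted if $L$ is replaced by $\nu-K^s$ with $\epsilon$ small, or if $\vartheta=1$ and $T$ is small.
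\end{lem}

\begin{proof}
Suppose first that $(\cT+\nu)g=h$. By \eqref{W1},
\[
|\vartheta g|(t,y+tv,v)\le e^{-\nu t/2}|\vartheta g|(0,y,v)+\int_0^te^{-\nu(t-t')/2}|\vartheta h|(t',y+t'v,v)\,dt' .
\]
The Cauchy-Schwarz and Young inequalities in time, followed by integration in $y$, give
\begin{equation}\label{tr}
[\vartheta g]_v\lesssim\|(\vartheta g)(0,\cdot,v)\|_{L^2_x}+\nu^{-1/2}\|(\vartheta h)(\cdot,\cdot,v)\|_{L^2_{t,x}} .
\end{equation}
Lemma \ref{L:K} yields
\begin{equation}\label{short}
\|mKg\|_Y+\|m\cK g\|_Y\le(2\epsilon+C_\epsilon T^{1/2})\|mg\|_E .
\end{equation}
So \eqref{lin} is uniquely solvable with $\|mf\|_E<\infty$ on short intervals, and by iteration on $[0,T]$. Any solution with $\nu^{1/2}mf\in L^p_vL^2_{t,x}$ has $\|mf\|_E<\infty$, by \eqref{tr} and Lemma \ref{L:K}. Any two of these classes are contained in a third one, with $p=1$ and $\beta$ very negative. Hence the solution does not depend on $(p,m)$.

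For fixed $T$, the weight \eqref{theta} is comparable to $\la v\ra^{\alpha\gamma_-}$. Thus the left side of \eqref{lin1} is finite whenever the right side is. Apply \eqref{tr} with source $h+K^sf+K^cf$, absorb the term $K^sf$, and use $\|\mm K^cf\|_Y\lesssim\|\tau f\|_*$. This gives \eqref{lin1}. The last assertion follows in the same way, using \eqref{short} for small $T$.
\end{proof}

The weak norm in \eqref{lin1} is controlled by the $L^2$ theory, even if the data are not in $L^2_v$.

\begin{lem}\label{L:lin2}
Let $\mathcal D=\|mf_0\|_{L^p_vL^2_x}+\|mh\|_Y$.
\begin{enumerate}
\item If $f$ solves \eqref{lin} and has spectrum in $|\xi|\ge3/4$, then $\|f\|_*\lesssim\mathcal D$.
\item Let $f$ have spectrum in $|\xi|\le4/3$ and solve \eqref{lin} with source $h+G_1+G_2$, where $Ph=0$ and $G_i=PG_i\in L^2_{t,x,v}$. Then
\[
\|f^\perp\|_*+\|Pf\|_{\fl}\lesssim\mathcal D+\big\||D_x|^{-1}G_1\big\|_{L^2_{t,x,v}}+\|G_2\|_{L^1_tL^2_{x,v}} .
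\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_1$ solve $(\cT+\nu-K^s)f_1=h$ with data $f_0$. By Lemma \ref{L:lin1},
\[
\|f_1\|_*\lesssim\|mf_1\|_E\lesssim\mathcal D .
\]
Note that $(\cT+L)f_1=h-K^cf_1$. Hence $f-f_1$ solves \eqref{lin} with zero data and with source $K^cf_1$, plus $G_1+G_2$ in case (2). This source is rapidly decreasing in $v$, so $\nu^{1/2}(f-f_1)\in L^2_{t,x,v}$.

In case (1) we have $\varrho\sim1$, and Lemma \ref{L:L2} gives $\|f-f_1\|_*\lesssim\|f_1\|_*$.

In case (2) put $g=f-f_1+Pf_1$. Then $Pg=Pf$, $g(0)=Pf_0$, and
\[
(\cT+L)g=G_1+G_2+K^cf_1+\cT Pf_1 .
\]
Since $Ph=0$, we have $\partial_tPf_1=-P(v\cdot\nabla_xf_1)-PK^cf_1$. The source of $g$ therefore equals
\[
(K^cf_1+v\cdot\nabla_xPf_1)^\perp+\big(G_1-P(v\cdot\nabla_xf_1^\perp)\big)+G_2 .
\]
Apply Lemma \ref{L:L2} with these three terms as $h_0,h_1,h_2$. The terms containing $f_1$ contribute at most $C\|f_1\|_*$; in $h_1$ the gradient cancels $\varrho^{-1}$. Since $f^\perp=g^\perp+f_1^\perp$, the claim follows.
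\end{proof}

\begin{cor}\label{C:lin}
Let $f$ solve \eqref{lin} with $Ph=0$. Put
\[
W_j=\|\tau\Delta_jf\|_*\quad(j\ge0),\qquad W_{-1}=\|\tau\Delta_{-1}f^\perp\|_*+\|\tau\Delta_{-1}Pf\|_{\fl}.
\]
Then
\begin{equation}\label{blk}
\|f\|_{j,\vartheta}\lesssim\|\mm(0)\Delta_jf_0\|_{L^p_vL^2_x}+\|\mm\Delta_jh\|_Y+W_j .
\end{equation}
Moreover, on $[0,\infty)$,
\begin{equation}\label{linX}
\tn f_X\lesssim\|f_0\|_X+\|h\|_{Y_X}.
\end{equation}
\end{cor}

\begin{proof}
For $j\ge0$, \eqref{blk} is \eqref{lin1}. For $j=-1$, apply $\Delta_{-1}$ to
\[
(\cT+L)f^\perp=h-(v\cdot\nabla_xPf)^\perp+P(v\cdot\nabla_xf^\perp)
\]
and use \eqref{lin1} again. The last two source terms are Gaussian in $v$ and contribute at most $CW_{-1}$. When $\vartheta=1$, Lemma \ref{L:lin2} bounds $W_j$ by the other two terms in \eqref{blk}. Let $T\to\infty$ and sum in $j$.
\end{proof}

We turn to the nonlinear term, and assume \eqref{hyp} from now on.

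\begin{lem}\label{L:line}
Let $g(t,x)$ have spectrum in $|\xi|\le2^{j+2}$. For $z\ne z_*$,
\[
\sup_y\|g(t,y+tz_*)\|_{L^2_t}\lesssim\min\Big\{\frac{2^{j(d-1)/2}}{|z-z_*|^{1/2}}\Big\|\sup_t|g(t,y+tz)|\Big\|_{L^2_y},\ 2^{jd/2}\|g\|_{L^2_{t,x}}\Big\}.
\]
\end{lem}

\begin{proof}
The second bound is Bernstein's inequality. For the first, write $g(t)=\phi_j*g(t)$, where $\phi_j=2^{jd}\phi(2^j\cdot)$ and $\phi$ is a fixed Schwartz function. Put $\bar g(y)=\sup_t|g(t,y+tz)|$. Then
\[
|g(t,y+tz_*)|^2\lesssim(|\phi_j|*\bar g^2)\big(y+t(z_*-z)\big).
\]
Integrate in $t$, and use $\sup_y\int_\R|\phi_j(y+tu)|\,dt\lesssim2^{j(d-1)}|u|^{-1}$.
\end{proof}

\begin{lem}\label{L:bil}
Let $f$ have spectrum in $|\xi|\le2^{j+2}$, and let $g$ be arbitrary. If $\Gamma_\bullet$ is $\Gg$ or $\Gl$, then
\[
\|\mm\Gamma_\bullet(|f|,|g|)\|_Y+\|\mm\Gamma_\bullet(|g|,|f|)\|_Y\lesssim w_j\big(\|\mm f\|_E\|mg\|_E+\|mf\|_E\|\mm g\|_E\big).
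\]
\end{lem}

\begin{proof}
Each integrand contains a product $f(z)g(z_*)$ with $\{z,z_*\}=\{v',v_*'\}$ or $\{v,v_*\}$. In either case $|z-z_*|=|u|$. The weights do not depend on $x$, so \eqref{W3} lets us move them onto $f$ and $g$. It is then enough to prove the estimate without weights.

Substituting $x=y+tz_*$, we find
\[
\|f(z)g(z_*)\|_{L^2_{t,x}}\le\sup_y\|f(t,y+tz_*,z)\|_{L^2_t}\,[g]_{z_*} .
\]
Use the first bound of Lemma \ref{L:line} if $|u|>2^{-j}$, and the second otherwise. In the latter case $|z-v_*|\le2$, so $\nu(z)^{-1/2}\lesssim\la v_*\ra^d$. With the notation \eqref{zeta} we obtain
\[
\|f(z)g(z_*)\|_{L^2_{t,x}}\lesssim\zeta_j(u)\la v_*\ra^d[f]_z[g]_{z_*}.
\]
By Minkowski's inequality and Lemma \ref{L:cov}(ii), it remains to prove
\begin{equation}\label{ker}
\big\||u|^\gamma\zeta_j(u)\la v_*\ra^dM_*^{1/2}\big\|_{L^{p'}(dv_*)}\lesssim w_j\la v\ra^{\gamma-1/2}.
\end{equation}
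Indeed, $\nu^{-1/2}\la v\ra^{\gamma-1/2}\lesssim1$ because $\gamma\le1$.

On $|u|\ge1$ we have $\zeta_j\le2^{j(d-1)/2}|u|^{-1/2}\lesssim w_j|u|^{-1/2}$, which gives the bound in \eqref{ker}. On $|u|\le1$ we have $\la v_*\ra^dM_*^{1/2}\lesssim e^{-|v|^2/16}$, and
\[
\big\||u|^\gamma\zeta_j\big\|_{L^{p'}(|u|\le1)}\sim2^{jd/2}\Big(\int_0^1\rho^{\sigma p'-1}(1+2^j\rho)^{-p'/2}d\rho\Big)^{1/p'}\sim w_j .
\]
This proves \eqref{ker}.
\end{proof}

\begin{cor}\label{C:bil}
If $X$ is $X_c$ or $X^s_r$ with $s>0$, then
\[
\|\Gamma(f,g)\|_{Y_X,\vartheta}\lesssim\tn f_{X,\vartheta}\tn g_{X_c}+\tn f_X\tn g_{X_c,\vartheta}+\tn g_{X,\vartheta}\tn f_{X_c}+\tn g_X\tn f_{X_c,\vartheta}.
\]
\end{cor}

\begin{proof}
We first show that
\begin{equation}\label{jk}
\|\mm\Gamma(\Delta_jf,\Delta_kg)\|_Y\lesssim w_{\min(j,k)}\big(\|f\|_{j,\vartheta}\|g\|_{k}+\|f\|_{j}\|g\|_{k,\vartheta}\big).
\end{equation}
Lemma \ref{L:bil} covers all terms except those containing $\Delta_{-1}Pf$ or $\Delta_{-1}Pg$.

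Put $U=\|\Delta_{-1}Pf\|_{L^2_v}$, so that $|\Delta_{-1}Pf|\lesssim\la v\ra^2M^{1/2}U$. The coefficients of $\Delta_{-1}Pf$ have bounded spectrum, and $d\ge2$. For such functions Bernstein's and Sobolev's inequalities give
\[
\|\cdot\|_{L^\infty_x}\lesssim\|\cdot\|_{L^2_x},\qquad \|\cdot\|_{L^4_x}^2\lesssim\|\cdot\|_{\dot H^{d/4}}^2\lesssim\|\cdot\|_{\dot H^{1/2}}^2\le\|\cdot\|_{L^2_x}\|\nabla_x\cdot\|_{L^2_x}.
\]
Therefore $\|\tau U\|_{L^\infty_{t,x}}+\|\tau U\|_{L^4_{t,x}}\lesssim\|f\|_{-1,\vartheta}$, and likewise without the time weight.

Suppose exactly one factor is of this kind, evaluated at $z_*$. Estimate it in $L^\infty_{t,x}$ and the other factor, evaluated at $z$, in $L^2_{t,x}$. This costs
\[
\nu(z)^{-1/2}\lesssim\nu(v)^{-1/2}\la v_*\ra^d\la z_*\ra^d .
\]
If both factors are of this kind, estimate both in $L^4_{t,x}$ and use $1\lesssim\nu(v)^{-1/2}\la z\ra\la z_*\ra$. In each case the Gaussian factors absorb the weights and the powers of $\la z\ra$ and $\la z_*\ra$ that occur. Lemma \ref{L:cov}(ii) then applies with $\mathsf k=\nu^{-1}|u|^\gamma\la v_*\ra^dM_*^{1/2}$, by \eqref{conv}. This proves \eqref{jk}.

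Finally, $\Delta_i\Gamma(\Delta_jf,\Delta_kg)=0$ unless $\max(j,k)\ge i-3$. Sum \eqref{jk} first over the smaller of $j$ and $k$, which produces the $X_c$ norm. For the remaining sum use Young's inequality if $X=X^s_r$, $s>0$, and use $\sum_{i\le k+3}w_i\lesssim w_k$ if $X=X_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\Psi(g)$ be the solution of \eqref{lin} with $h=\Gamma(g,g)$. By Lemma \ref{L:lin1}, the mild solutions of \eqref{BE} with $\tn f_{X_c}<\infty$ are exactly the fixed points of $\Psi$. By \eqref{linX} and Corollary \ref{C:bil},
\[
\tn{\Psi(g)}_X\le C\|f_0\|_X+C\tn g_{X_c}\tn g_X .
\]
The difference $\Gamma(f,f)-\Gamma(g,g)=\Gamma(f-g,f)+\Gamma(g,f-g)$ is annihilated by $P$. So we also have
\[
\tn{\Psi(f)-\Psi(g)}_{X_c}\le C(\tn f_{X_c}+\tn g_{X_c})\tn{f-g}_{X_c}.
\]
Hence, for small $\varepsilon$, $\Psi$ is a contraction on the ball $\tn g_{X_c}\le2C\varepsilon$. The iterates $\Psi^n(0)$ satisfy $\tn{\Psi^n(0)}_X\le2C\|f_0\|_X$, and so does their limit, by Fatou's lemma. If $X\subset X_c$, the same difference estimate in $X$, with two different data, gives the Lipschitz bound. Nonnegativity is proved in the Appendix.
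\end{proof}

\section{Time-decay of the solution}\label{S4}

In this section $X\subset X_c$, and $\vartheta=\vartheta_T$ is the weight \eqref{theta}. We have $\vartheta_T(0,v)\le\la v\ra^{\alpha\gamma_-}$, and $\vartheta_T\ge C_\kappa^{-1}(1+T)^\alpha$ for $T/2\le t\le T$. Put
\[
\mathcal N(f)=\tn f_X+\sup_{0<T<\infty}\tn f_{X,\vartheta_T}.
\]

\begin{lem}\label{L:dec}
If $\kappa$ is small enough, then $\mathcal N(\Psi(g))\le C_\kappa\big(\mathcal D_0+\mathcal N(g)^2\big)$.
\end{lem}

\begin{proof}
Write $f=\Psi(g)$, $h=\Gamma(g,g)$ and $A=\mathcal D_0+\mathcal N(g)^2$. Corollary \ref{C:bil} and \eqref{linX} give $\|h\|_{Y_X,\vartheta}+\tn f_X\lesssim A$.

We first show that, with $\rho(t)=(1+\kappa t)^{-1/2}$,
\begin{equation}\label{low}
\|\mathbf 1_{|D_x|\le\rho(t)}Pf(t)\|_{L^2_{x,v}}\le C_\kappa A(1+t)^{-\alpha}.
\end{equation}
Fix $t$ and set $\phi(v)=\|g(\cdot,\cdot,v)\|_{L^4(0,t;L^2_x)}$. Then
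\[
\|h(\cdot,\cdot,v)\|_{L^2(0,t;L^1_x)}\le(\Gg+\Gl)(\phi,\phi)(v).
\]
Apply Lemma \ref{L:lin2}(2) on $[0,t]$ to $\mathbf 1_{|D_x|\le\rho(t)}f$, with exponent $1$ and weight $\la v\ra^{-k-2d-2}$. By the Hausdorff-Young inequality, Lemma \ref{L:cov}(ii) and \eqref{conv}, the left side of \eqref{low} is at most
\[
C\rho(t)^{2\alpha}\mathcal D_0+C\rho(t)^{d/2}\|\phi\|_{L^p}^2 .
\]
Splitting $[0,t]$ dyadically gives
\[
\|\phi\|_{L^p}\le C_\kappa\mathcal N(g)\sum_{1\le2^i\le2(1+t)}2^{i(1/4-\alpha)} .
\]
The square of this sum is $O(1)$, $O(\log^2(2+t))$ or $O((1+t)^{1/2-2\alpha})$, according as $\alpha>1/4$, $\alpha=1/4$ or $\alpha<1/4$. Since $d/4\ge\max\{\alpha,1/2\}$, we obtain \eqref{low} in all three cases.

Next we bound $W_j$ in \eqref{blk}. We have
\[
(\cT+L)(\tau f)=\tau h+\tau'f,\qquad \tau'=(\alpha+1)\kappa\rho^2\tau,\qquad\tau(0)\le1 .
\]
Apply Lemma \ref{L:lin2} to $\tau\Delta_jf$ with the weight $\la v\ra^{-d}$. For $j\ge0$ we have $\|\la v\ra^{-d}\tau'\Delta_jf\|_Y\lesssim\kappa\|f\|_{j,\vartheta}$, because $\nu^{-1}\lesssim\la v\ra^d$. For $j=-1$ the same bound holds for $\tau'\Delta_{-1}f^\perp$. We split the remaining term as $\tau'\Delta_{-1}Pf=G_1+G_2$, where $G_1$ has spectrum in $|\xi|>\rho(t)$ and $G_2$ has spectrum in $|\xi|\le\rho(t)$. Then
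\begin{gather*}
\big\||D_x|^{-1}G_1\big\|_{L^2_{t,x,v}}\lesssim\kappa\|\tau\nabla_x\Delta_{-1}Pf\|_{L^2_{t,x,v}},\\
\|G_2\|_{L^1_tL^2_{x,v}}\le C_\kappa A\int_0^T\frac{dt}{1+T}\le C_\kappa A,
\end{gather*}
where the second line uses \eqref{low}. Inserting these bounds into \eqref{blk} gives
\[
\|f\|_{j,\vartheta}\le C\big(\|\mm(0)\Delta_jf_0\|_{L^p_vL^2_x}+\|\mm\Delta_jh\|_Y+\kappa\|f\|_{j,\vartheta}\big)+\mathbf 1_{j=-1}C_\kappa A,
\]
with $C$ independent of $\kappa$ and $T$. The left side is finite by Lemma \ref{L:lin1}. Fix $\kappa$ so small that $C\kappa\le1/2$, and sum in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For small $\mathcal D_0$, Lemma \ref{L:dec} and induction give $\mathcal N(\Psi^n(0))\lesssim\mathcal D_0$. Hence $\|\Psi^n(0)(T)\|_X\lesssim\mathcal D_0(1+T)^{-\alpha}$ for every $T$. Let $n\to\infty$.
\end{proof}

\section{Ill-posedness outside the admissible range}\label{S5}

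Here we work with $H=M^{1/2}+f$ on $[0,T]$, $T\le1$. Equation \eqref{BE} is equivalent to
\begin{equation}\label{Heq}
H=SH_0+\cI\Gamma(H,H),
\end{equation}
where $SH_0=H_0(x-tv,v)$ and $\cI h=\int_0^th(t',x-(t-t')v,v)\,dt'$. Choose $\tp\in(1,p)$ with $\tilde\sigma:=\gamma+d/\tp'>0$, and set
\[
\|H\|_Z=\|e^{(2-t)|v|^2/32}H\|_{L^{\tp}_vL^\infty_{t,x}} .
\]
By \eqref{conv}, $|\nu[H]|\lesssim\|H\|_Z$ for $|v|\le1$. The following local theory is proved in the Appendix.

\begin{lem}\label{L:loc}
\textup{(i)} $\|\cI\Gamma(G,H)\|_Z\lesssim T^{1/2}\|G\|_Z\|H\|_Z$.

\textup{(ii)} For each $A$ there is $C_A$ with the following property. Let $\|\tilde H\|_Z\le A$, and suppose that $e=\tilde H-SH_0-\cI\Gamma(\tilde H,\tilde H)$ satisfies $\|e\|_Z\le1/C_A$. Then \eqref{Heq} has a solution on $[0,T]$ with $\|H-\tilde H\|_Z\le C_A\|e\|_Z$.

\textup{(iii)} If $f_0\in C_c^\infty$ and $H\in Z$ solves \eqref{Heq}, then $f$ is regular.
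\end{lem}

Fix a nonnegative $\psi\in C_c^\infty(|y|<1)$ with $\int\psi=1$. Fix also $\chi\in C_c^\infty(|y|<2)$ with $0\le\chi\le1$ and $\chi=1$ on $|y|\le1$. Put $\psi_\eta(v)=\eta^{-d/p}\psi(v/\eta)$, so that $\|g\psi_\eta\|_{X^s_r}\lesssim\|g\|_{B^s_{2,r}}$ uniformly in $\eta\le1$. For $\varphi\in C_c^\infty(\R^d)$ define
\[
\mathcal P_\eta(f,\varphi)=\eta^{-d/p'}\int_{|v|\le\eta}\int f(T,x+Tv,v)\varphi(x)\,dxdv .
\]
H\"older's inequality on each block gives
\begin{equation}\label{pair}
|\mathcal P_\eta(f,\varphi)|\lesssim\|f(T)\|_{X^s_r}\|\varphi\|_{B^{-s}_{2,1}} .
\end{equation}

The next lemma says that a perturbation concentrated near $v=0$ feels only the collision frequency of the background.

\begin{lem}\label{L:test}
Let $H=M^{1/2}+f\in Z$ solve \eqref{Heq}, and put
\[
\Phi(x)=\int_0^T\nu[H](t,x,0)\,dt .
\]
Let $g,\varphi\in C_c^\infty(\R^d)$. For small $\eta$, the solution $M^{1/2}+f^\eta$ with perturbation data $f_0+g\psi_\eta$ exists in $Z$, and
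\[
\lim_{\eta\to0}\mathcal P_\eta(f^\eta-f,\varphi)=\int e^{-\Phi}g\varphi\,dx .
\]
\end{lem}

\begin{proof}
We have $\|S(g\psi_\eta)\|_Z\lesssim e_\eta:=\eta^{d/\tp-d/p}\to0$. By Lemma \ref{L:loc}(ii) with $\tilde H=H$, the solution exists, and $V=f^\eta-f$ satisfies $\|V\|_Z\lesssim e_\eta$. Its equation is
\[
(\cT+\nu[H])V=\Gg(H,V)+\Gg(V,H)-\nu[V]H+\Gamma(V,V).
\]
We claim that the right side is $o(e_\eta)$ in $L^{\tp}(|v|\le\eta;L^\infty_{t,x})$. Let bars denote suprema of absolute values in $(t,x)$. The last term is $O(e_\eta^2)$ by Lemma \ref{L:cov}(ii). The third term is $O(e_\eta\|\bar H\|_{L^{\tp}(|v|\le\eta)})$. As in the proof of Lemma \ref{L:cov}(ii), the $\tp$-th powers of the norms of the gain terms are bounded by
\[
C\iiint b_0\mathbf 1_{|v'|\le\eta}\big(\bar H(v_*)^{\tp}\bar V(v)^{\tp}+\bar V(v_*)^{\tp}\bar H(v)^{\tp}\big)\,d\omega dv_*dv .
\]
The condition $|v'|\le\eta$ forces both $|v_*\cdot\omega|\le\eta$ and $|v-(v\cdot\omega)\omega|\le\eta$. Thus $\int b_0\mathbf 1_{|v'|\le\eta}d\omega$ tends to zero for fixed $v_*\ne0$ uniformly in $v$, and also for fixed $v\ne0$ uniformly in $v_*$. Dominated convergence in the argument of $\bar H$ proves the claim.

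Integrating along characteristics and using H\"older's inequality in $v$, we get
\[
\mathcal P_\eta(V,\varphi)=\iint\exp\Big(-\int_0^T\nu[H](t,x+t\eta v,\eta v)\,dt\Big)g(x)\varphi(x)\psi(v)\,dxdv+o(1).
\]
The exponent is bounded. It converges to $-\Phi$ in $L^1_{\rm loc}(dx)$, because $v\mapsto|v-\cdot|^\gamma M^{1/2}$ is continuous with values in $L^{\tp'}$ and translations are continuous in $L^1_{\rm loc}$.
\end{proof}

For $v\ne0$ write $x_\perp=x-(x\cdot v)v/|v|^2$. This quantity is unchanged when $x$ is replaced by $x-tv$. We shall also use the scaling bound
\begin{equation}\label{bump}
\|\psi(\cdot/\ell)\|_{B^{\pm s}_{2,1}}\lesssim\ell^{d/2\mp s}\qquad(|s|<d/2,\ 0<\ell\le1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
\emph{Step 1: the background data.} Take a nonzero, nonnegative $\psi_0\in C_c^\infty(1/2<|v|<1)$. For $1/N\le\rho\le1$ put
\[
a_{N,\rho}(x,v)=\rho^{-d-\gamma}\psi_0(v/\rho)\,\chi(Nx_\perp)\,\chi(x/2\rho).
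\]
For each $v$ this function is supported on a tube of width $O(1/N)$ and length $O(\rho)$. Hence
\[
\|\nabla_x^ia_{N,\rho}\|_{L^p_vL^2_x}\lesssim\rho^{1/2-\sigma}N^{i-(d-1)/2}.
\]
Define
\[
a_n=\frac1n\sum_{k=1}^na_{N_k,\rho_k},\qquad
(N_k,\rho_k)=\begin{cases}(2^k,1)&\text{if }\sigma>1/2,\\ (2^k,2^{-k})&\text{if }\sigma<1/2,\\ (2^n,2^{-k})&\text{if }\sigma=1/2.\end{cases}
\]
The weight $m$ plays no role, since $|v|\le1$ on the support.

If $\sigma\ne1/2$, then \eqref{bern} and $1/2\le s_c<d/2$ give
\[
2^{js_c}\|\Delta_ja_n\|_{L^p_vL^2_x}\lesssim\frac1n\sum_{k=1}^n2^{-|j-k|/2},\qquad \|a_n\|_{X^{s_c}_r}\lesssim n^{1/r-1}.
\]
If $\sigma=1/2$, the summands have disjoint supports in $v$. Therefore
\[
\|\Delta_ja_n\|_{L^p_vL^2_x}\lesssim n^{-1/p'}2^{-ns_c}\min\{1,2^{d(n-j)}\},\qquad\|a_n\|_{X^{s_c}_1}\lesssim n^{-1/p'} .
\]
In all cases $\|a_n\|_{X_c}\lesssim1$. Since $(s,r)$ is not admissible, we also have $\|a_n\|_X\to0$; for $s<s_c$ use $X^{s_c}_\infty\subset X$.

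Put $\tilde a_n=e^{-\nu t}Sa_n$. If $|x|\le2^{-n}$ and $t\le1$, both cutoffs $\chi$ in every summand of $Sa_n$ equal $1$ on the velocity support. It follows that
\begin{equation}\label{main}
\nu[\tilde a_n](t,x,0)\gtrsim1\qquad(|x|\le2^{-n},\ t\le1).
\end{equation}

\emph{Step 2: the background solution.} Apply Theorem \ref{T1} with the weight $\la v\ra^de^{|v|^2/16}$ and the space $X^{d/2}_1$ to the data $\delta a_n$, where $\delta$ is small and independent of $n$. The solution $f$ satisfies $\tn f_{X_c}\lesssim\delta$ and $\tn f_{X^{d/2}_1}<\infty$. The second bound and Bernstein's inequality show that $H=M^{1/2}+f\in Z$.

The remainder $f_1=f-\delta\tilde a_n$ has zero data and solves $(\cT+\nu)f_1=Kf+\Gamma(f,f)$. Therefore
\[
\mathsf M_j(v):=\Big\|\sup_{t\le T}|\Delta_jf_1(t,y+tv,v)|\Big\|_{L^2_y}\le T\,\cK\big(\|\Delta_jf\|_{L^\infty_tL^2_x}\big)+\nu^{-1/2}\|\Delta_j\Gamma(f,f)\|_{L^2_{t,x}} .
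\]
Lemma \ref{L:K} with the weight $\la v\ra^{-\gamma/2}$ shows that $\la v\ra^{-1}\cK$ is bounded on $L^p$. Together with Corollary \ref{C:bil}, this gives
\[
\sum_jw_j\|\la v\ra^{-1}\mathsf M_j\|_{L^p}\lesssim T\delta+\delta^2 .
\]
Since $T\le1$, Lemma \ref{L:line} with $z_*=0$ yields $\sup_x\|\Delta_jf_1(\cdot,x,v)\|_{L^2_t}\lesssim\zeta_j(v)\mathsf M_j(v)$. By \eqref{ker} at the velocity $0$,
\[
\int_0^T|\nu[f_1](t,x,0)|\,dt\lesssim T^{1/2}(T\delta+\delta^2).
\]
Fix $T<\varepsilon$ small, and then $\delta\le T$. With \eqref{main} we obtain
\[
\Phi(x)-\nu(0)T\gtrsim\delta T\qquad\text{for }|x|\le\ell:=2^{-n}.
\]

\emph{Step 3: separation.} Let
\[
g=\varepsilon_1\ell^{s-d/2}\psi(x/\ell),\qquad\varphi=\ell^{-s-d/2}\psi(x/\ell).
\]
By \eqref{bump}, $\|\varphi\|_{B^{-s}_{2,1}}\lesssim1$, and we can fix $\varepsilon_1>0$ so that $\|g\psi_\eta\|_X\le\varepsilon/2$ for all $n$ and $\eta$. Let $f^\eta$ and $g^\eta$ be the solutions with data $\delta a_n+g\psi_\eta$ and $g\psi_\eta$. Lemma \ref{L:test}, applied to the backgrounds $f$ and $0$, gives
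\[
\lim_{\eta\to0}\mathcal P_\eta\big(g^\eta-(f^\eta-f),\varphi\big)=\int\big(e^{-\nu(0)T}-e^{-\Phi}\big)g\varphi\,dx\gtrsim\varepsilon_1\delta T .
\]
By \eqref{pair}, for small $\eta=\eta(n)$ we have
\[
\|f^\eta(T)-g^\eta(T)\|_X+\|f(T)\|_X\gtrsim\varepsilon_1\delta T,
\]
uniformly in $n$. So one of the pairs $(f^\eta,g^\eta)$ and $(f,0)$ is separated at time $T$. In both pairs the data differ by $\delta a_n$, which tends to zero in $X$. All these solutions are regular by Lemma \ref{L:loc}(iii).
\end{proof}

To obtain growth of the norm we make $\Phi$ oscillate.

\begin{lem}\label{L:osc}
Let $0<s<d/2$. There are $\delta_1,\Lambda_1>0$ with the following property. Suppose that $0<\ell\le1$, $0<\delta\le\delta_1$, $\Lambda\ge\Lambda_1$, $\delta\Lambda^s\ge1$, $|\Phi_0|\le\nu(0)+1$, and
\begin{equation}\label{osc}
|\Phi(x)-\Phi_0-\delta\cos(\Lambda x_1/\ell)|\le\delta_1\delta\qquad\text{for }|x|\le\ell .
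\end{equation}
Then there are $g,\varphi\in C_c^\infty(\R^d)$, $g\ge0$, such that
\[
\|g\|_{B^s_{2,1}}+\|\varphi\|_{B^{-s}_{2,1}}\lesssim1,\qquad \Big|\int e^{-\Phi}g\varphi\,dx\Big|\gtrsim\delta\Lambda^s .
\]
\end{lem}

\begin{proof}
Take $g=\ell^{s-d/2}\psi(x/\ell)$ and $\varphi=\Lambda^s\ell^{-s-d/2}\psi(x/\ell)\cos(\Lambda x_1/\ell)$. The bound for $g$ is \eqref{bump}. For the blocks of $\varphi$ with $2^j\ge\Lambda/8\ell$, use $\|\varphi\|_{L^2}\lesssim(\Lambda/\ell)^s$. For the other blocks, use $|\hat\varphi(\xi)|\lesssim\Lambda^{s-d}\ell^{d/2-s}$ on $|\xi|\le\Lambda/2\ell$, together with $s<d/2$. Finally,
\[
\int e^{-\Phi}g\varphi\,dx=\Lambda^se^{-\Phi_0}\int\psi(y)^2\cos(\Lambda y_1)\big(1-\delta\cos(\Lambda y_1)+O(\delta_1\delta)\big)\,dy .
\]
The first term of the integral is $O(\Lambda^{-d})=O(\delta\Lambda^{s-d})$. The second is $-\frac\delta2\int\psi^2+o(\delta)$ as $\Lambda\to\infty$. It dominates when $\delta_1$ is small and $\Lambda_1$ is large.
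\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
It suffices to find data $0\le a\in C_c^\infty$ with $\|a\|_X\le\varepsilon/2$, whose solution $H=M^{1/2}+f$ exists in $Z$ up to a time $T<\varepsilon$ and satisfies the hypotheses of Lemma \ref{L:osc} with $\delta\Lambda^s$ arbitrarily large. Indeed, add to $a$ a small multiple of $\varepsilon g\psi_\eta$. Lemma \ref{L:test} and \eqref{pair} give $\|f^\eta(T)-f(T)\|_X\gtrsim\varepsilon\delta\Lambda^s$ for small $\eta$. One of $f$ and $f^\eta$ is then the required solution.

\emph{Case 1: $0<s<(d-1)/2$.} Fix $T=\varepsilon/2$, $\delta=\delta_1$ and an arbitrarily large $\Lambda$. Take a nonnegative $\psi_1\in C_c^\infty$ supported where $|v-e_d|\le1/2$ and $\Lambda|v_1|/|v|\le\delta_1/2$. Normalize it by
\[
\|b_0\|\int_0^T\!\!\int|v|^\gamma M^{1/2}e^{-\nu t}\psi_1\,dvdt=\delta .
\]
Only the parameter $N\to\infty$ will now vary. Put
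\[
a=\psi_1(v)\,\chi(Nx_\perp)\big(1+\cos(\Lambda Ne_1\cdot x_\perp)\big)\chi(x/3),\qquad \tilde a=e^{-\nu t}Sa,\qquad \tilde H=M^{1/2}+\tilde a .
\]
By \eqref{bern}, $\|a\|_X\lesssim N^{s-(d-1)/2}\to0$. For $|x|\le\ell:=1/N$ the cutoffs in $\tilde a$ equal $1$, and $\Lambda N|e_1\cdot x_\perp-x_1|\le\delta_1/2$. Thus $\tilde H$ satisfies \eqref{osc}, with $\Phi_0=\nu(0)T+\delta$ and with half the permitted error. Moreover $\|\tilde H\|_Z$ is bounded uniformly in $N$.

By Lemma \ref{L:loc}(ii) it remains to show that the error $e=-\cI\mathcal R$ tends to zero in $Z$, where
\[
\mathcal R=\Gg(M^{1/2},\tilde a)+\Gg(\tilde a,\tilde H)-\nu[\tilde a]\tilde H .
\]
Let $\mathcal C(y)$ be the set of $v\in\operatorname{supp}\psi_1$ with $|y_\perp|\le2$. Its measure tends to zero as $|y|\to\infty$. Since $\tilde a\lesssim M^{1/2}\mathbf 1_{\mathcal C(Nx)}$ and $\tilde H\lesssim M^{1/2}$,
\[
|\mathcal R(t,x,v)|\lesssim M^{1/2}\iint BM_*\big(\mathbf 1_{\mathcal C(Nx)}(v')+\mathbf 1_{\mathcal C(Nx)}(v_*')+\mathbf 1_{\mathcal C(Nx)}(v_*)\big).
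\]
For fixed $v$ the measure $BM_*dv_*d\omega$ is finite. Its images under $v'$, $v_*'$ and $v_*$ are absolutely continuous, by Lemma \ref{L:cov}(i). Hence $|\mathcal R|\lesssim\nu M^{1/2}$, and for each $v$ we have $\mathcal R\to0$ uniformly on $|x|\ge N^{-1/2}$. A characteristic of velocity $v\ne0$ spends time at most $2N^{-1/2}/|v|$ in the remaining ball. Therefore $\sup_{t,x}|\cI\mathcal R|\to0$ for $v\ne0$. Since $\tp<\infty$, dominated convergence gives $\|e\|_Z\to0$.

\emph{Case 2: $(d-1)/2\le s<s_c$.} Here $\sigma<1/2$ and $s_c=d/2-\sigma$. Also $\gamma<0$, because $p\ge2$. We may therefore choose $\tp$ with $\tilde\sigma>0$ so small that $6\tilde\sigma<s$ and $3d\tilde\sigma/s<s_c-s$. For $\rho\to0$ set
\begin{gather*}
T=\rho^{4\tilde\sigma},\qquad\Lambda=\rho^{-6\tilde\sigma/s},\qquad\ell=\Lambda\rho,\\
a=\rho^{-d/\tp}\psi(v/\rho)\,\chi(x/2\ell)\big(1+\cos(x_1/\rho)\big).
\end{gather*}
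By \eqref{bern},
\[
\|a\|_X\lesssim\rho^{\tilde\sigma-\sigma-s}\ell^{d/2}\le\rho^{s_c-s}\Lambda^{d/2}\to0 .
\]
The function $\tilde H=M^{1/2}+Sa$ is bounded in $Z$. By Lemma \ref{L:loc}(i) and (ii), the solution exists and $\|H-\tilde H\|_Z\lesssim T^{1/2}$. For $|x|\le\ell$ we deduce
\[
\Phi(x)=\nu(0)T+\delta\big(1+\cos(\Lambda x_1/\ell)+O(T)\big)+O(T^{3/2}),
\]
where
\[
\delta=T\|b_0\|\int|v|^\gamma M^{1/2}\rho^{-d/\tp}\psi(v/\rho)\,dv\sim\rho^{5\tilde\sigma}.
\]
Since $T^{3/2}=\rho^{6\tilde\sigma}=o(\delta)$, \eqref{osc} holds for small $\rho$. Finally, $\delta\Lambda^s\sim\rho^{-\tilde\sigma}\to\infty$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:L2}]
By Duhamel's principle and Minkowski's inequality we may assume $h_2=0$. Take the Fourier transform in $x$, keep the same letters, and fix $\xi\ne0$. Norms and inner products are those of $L^2_v$, and $|g|_\nu=\|\nu^{1/2}g\|$. By \eqref{coer}, for some $\lambda>0$,
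\begin{equation}\label{en}
\frac d{dt}\|g\|^2+\lambda|g^\perp|_\nu^2\lesssim\|\nu^{-1/2}h_0\|^2+\|h_1\|\|Pg\| .
\end{equation}
Put $V=v\cdot\xi/|\xi|$, $\mathcal Bg=(VPg)^\perp$, $a=(g,M^{1/2})$ and $b=(g,VM^{1/2})$. Since $d\ge2$, we have $\mathcal Bg=0$ only if $Pg$ is a multiple of $M^{1/2}$. Hence $\|Pg-aM^{1/2}\|\lesssim\|\mathcal Bg\|$, with a constant independent of $\xi$ by rotation invariance.

The equation splits into
\begin{align*}
\partial_tg^\perp&=-i|\xi|\mathcal Bg-i|\xi|(Vg^\perp)^\perp-Lg^\perp+h_0,\\
\partial_tPg&=-i|\xi|P(Vg)+h_1 .
\end{align*}
In particular,
\[
\partial_ta=-i|\xi|b+O(\|h_1\|),\qquad \partial_tb=-i|\xi|a+O\big(|\xi|\|\mathcal Bg\|+|\xi||g^\perp|_\nu+\|h_1\|\big),
\]
and $|b|\lesssim\|\mathcal Bg\|$. For $I_1=\operatorname{Re}(g^\perp,i\mathcal Bg)$ and $I_2=\operatorname{Re}(b\,\overline{ia})$ we obtain
\begin{align*}
I_1'+|\xi|\|\mathcal Bg\|^2&\lesssim\big(\la\xi\ra|g^\perp|_\nu+\|\nu^{-1/2}h_0\|\big)\|Pg\|+|\xi||g^\perp|_\nu^2+|g^\perp|_\nu\|h_1\|,\\
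I_2'+\tfrac12|\xi||a|^2&\lesssim|\xi|\big(\|\mathcal Bg\|^2+|g^\perp|_\nu^2\big)+\|h_1\|\|Pg\| .
\end{align*}
Choose $\epsilon_2$ small and then $\epsilon_1$ small, and set
\[
\mathcal E=\|g\|^2+\epsilon_1|\xi|\la\xi\ra^{-2}(I_1+\epsilon_2I_2)\sim\|g\|^2 .
\]
Combining these inequalities with \eqref{en}, we get, for some $\lambda'>0$,
\[
\mathcal E'+\lambda'\big(|g^\perp|_\nu^2+\varrho^2\|Pg\|^2\big)\lesssim\|\nu^{-1/2}h_0\|^2+\varrho^{-2}\|h_1\|^2 .
\]
Integrate in $t$ and $\xi$.
\end{proof}

\begin{proof}[Proof of nonnegativity in Theorem \ref{T1}]
Let $H=M^{1/2}+f$ and $h=\max\{-H,0\}$, so that $h\le|f|$. Work on an interval of small fixed length $T$ at whose initial time $h=0$. By the short-time version of Lemma \ref{L:lin1},
\[
\sum_jw_j\|m\Delta_jf\|_E\lesssim\varepsilon
\]
on this interval. In particular $\|mh\|_E<\infty$.

The function $H$ is absolutely continuous along almost every characteristic, and $(\cT+\nu)H=\Gg(H,H)-\nu[f]H$. Since $\max\{H,0\}\le M^{1/2}+|f|$, it follows that
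\[
(\cT+\nu)h\le\cK h+\Gg(h,|f|)+\Gg(|f|,h)+\Gl(|f|,h).
\]
Use $|f|\le\sum_j|\Delta_jf|$ and Lemma \ref{L:bil}, together with \eqref{tr} and \eqref{short}. This gives
\[
\|mh\|_E\le C(\epsilon+C_\epsilon T^{1/2}+\varepsilon)\|mh\|_E .
\]
Hence $h=0$ on the interval, provided $\epsilon$, $T$ and $\varepsilon$ are small. Repeat the argument on successive intervals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:loc}]
Put $\mu=e^{(2-t)|v|^2/32}$ and $\|H\|_\lambda=\|e^{-\lambda t}H\|_Z$ for $\lambda\ge0$. We have $\mu\le\mu'\mu_*'$, and
\[
\la v\ra\int_0^te^{-(\lambda+|v|^2/32)(t-t')}dt'\lesssim\min\{T,\lambda^{-1}\}^{1/2}.
\]
Lemma \ref{L:cov}(ii) with $\mathsf k=\la v\ra^{-1}|u|^\gamma M_*^{1/2}$ therefore gives
\begin{equation}\label{Zl}
\|\cI\Gamma(G,H)\|_\lambda+\|\cI\Gamma(H,G)\|_\lambda\lesssim\min\{T,\lambda^{-1}\}^{1/2}\|G\|_Z\|H\|_\lambda .
\end{equation}
The same bound holds for any part of the gain or loss integrals. Taking $\lambda=0$ proves (i). Taking $\lambda$ large proves uniqueness in $Z$. With $1/32$ replaced by a smaller constant, it also proves uniqueness of regular solutions.

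For (ii), the difference $V=H-\tilde H$ must solve
\[
V=-e+\cI\big(\Gamma(\tilde H,V)+\Gamma(V,\tilde H)+\Gamma(V,V)\big).
\]
Take $\lambda=C(A+1)^2$ and assume $2\exp(\lambda)\|e\|_Z\le1$. On the ball $\|V\|_\lambda\le2\|e\|_Z$ we then have $\|V\|_Z\le1$, and by \eqref{Zl} the right side is a contraction of this ball.

For (iii), split $\Gg=\Gamma^1+\Gamma^2$, where $\Gamma^1$ is the part with $|\cos\theta|\ge|\sin\theta|$. Consider the affine map
\[
G\mapsto SH_0+\cI\big(\Gamma^1(G,H)+\Gamma^2(H,G)-\nu[H]G\big).
\]
For large $\lambda$ it is a contraction for $\|\cdot\|_\lambda$, and its fixed point is $H$. H\"older's inequality, \eqref{conv} and Lemma \ref{L:cov}(i) show that
\[
\la v\ra^{-1}\mu\big(|\Gamma^1(G,H)|+|\Gamma^2(H,G)|+|\nu[H]G|\big)\lesssim\|H\|_Z\|\mu G\|_{L^\infty_{x,v}} .
\]
Thus the map is also a contraction for the norm $\|e^{-\lambda t}\mu G\|_{L^\infty_{t,x,v}}$. Since $\mu SH_0$ is bounded, so is $\mu H$. Hence $f$ is regular.
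\end{proof}

\end{document}
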